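# Alignment on the sphere: a sharp threshold, exact rates, and convergence of self-attention on the circle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frouvelle and Liu proved that, for the alignment equation on the sphere with constant interaction weight, every measure with nonzero mean converges to at most two antipodal atoms. We prove this for every symmetric Lipschitz weight with values in $[a,b]$, provided the initial mean has length greater than $(b-a)/(b+a)$. This threshold is sharp. For self-attention at inverse temperature $\beta>0$ it equals $\tanh\beta$. We then give two-sided Wasserstein rates for every initial measure above the threshold, which proves a conjecture of Frouvelle and Liu. On the circle, we prove that unnormalized self-attention converges for every $\beta$ and every initial measure.

## 1. Introduction

Let $\mathbb S$ be the unit sphere of $\mathbb R^n$, $n\ge2$, and let $P_xy=y-(x\cdot y)x$. We study probability measures solving
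$$
\partial_t\mu_t+\operatorname{div}(\mu_tV_t)=0,\qquad V_t(x)=P_xF_t(x),\qquad F_t(x)=\int\psi_t(x,y)\,y\,d\mu_t(y). \tag{1}
$$
The weight $\psi$ is continuous, is Lipschitz in $(x,y)$ uniformly in $t$, and satisfies $0<a\le\psi\le b$. By the usual fixed-point argument, (1) has a unique solution $\mu_t=(X_t)_\#\mu_0$, where $X_t$ is the flow of $V_t$. The maps $X_t$ are bi-Lipschitz, locally uniformly in $t$. Put
$$
J(t)=\int x\,d\mu_t,\qquad R=|J|,\qquad \Omega=J/R,\qquad \kappa=\frac{b-a}{b+a}.
$$
Wasserstein distances $W_p$ refer to the Euclidean distance.

The case $\psi\equiv1$ is the equation of Frouvelle and Liu [FL]. Two other cases come from the theory of transformers [GLPR]:

- *Attention:* $\psi=e^{\beta x\cdot y}$, for which $\kappa=\tanh|\beta|$.
- *Softmax attention:* $\psi_t=e^{\beta x\cdot y}/Z_t(x)$, where $Z_t(x)=\int e^{\beta x\cdot y}d\mu_t(y)$.

### Previous results

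For $\psi\equiv1$ and $R(0)>0$, Theorem 1 of [FL] says that $\Omega(t)$ has a limit $e$, that exactly one trajectory tends to $-e$, and that $\mu_t\to(1-m)\delta_e+m\delta_{-e}$. See also [BCM] for $n=2$. Frouvelle and Liu computed the rates in $W_1$ and $W_2$ for densities bounded above and below, assuming that $\Omega$ is constant. They conjectured that the same rates hold without this assumption, and that $\Omega$ converges faster.

Building on [MP], Chen, Lin, Polyanskiy and Rigollet [CLPR] treated weights close to a constant. For attention with an $L^2$ density and $R(0)>0$, they proved $W_2(\mu_t,\delta_e)=O(e^{-t/100})$ when $|\beta|$ is below a small constant depending on $\mu_0$. They gave a counterexample to synchronization at $\beta=100$. They also noted that, in general, even convergence to a single stationary state is unclear, and showed that the Łojasiewicz inequality fails already on the circle.

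For $\psi\equiv1$, $R(0)>0$ and an $L^q$ density, Chen, Lin and Parmaksiz [CLP] proved that, for every $\varepsilon>0$,
$$
1-R(t)=O\big(e^{-(1-\varepsilon)\min\{2,\,(n-1)(1-1/q)\}t}\big).
$$

### New results

**Theorem 1.** *Let $\mu_0$ be any probability measure on $\mathbb S$. Assume one of the following.*

- **(a)** *$\psi_t(x,y)=\psi_t(y,x)$ and $R(0)>\kappa$.*
- **(b)** *$R(0)>2\kappa$, with no symmetry assumption.*
- **(c)** *The weight is softmax attention with $\beta>0$, and $\iint e^{\beta x\cdot y}d\mu_0d\mu_0>\cosh\beta+\sinh\beta\tanh^2\beta$.*

*Then $\inf R>0$, and $R$ is nondecreasing in cases (a) and (b). The curve $\Omega$ has finite length and converges to some $e\in\mathbb S$. There is a point $x_*$ such that $X_t(x_*)\to-e$, while $X_t(x)\to e$ for all $x\ne x_*$. Finally,*
$$
\mu_t\to\mu_\infty:=(1-m)\delta_e+m\delta_{-e},\qquad m=\mu_0(\{x_*\})<\tfrac12 .
$$

Theorem 1 of [FL] is case (a) with $a=b=1$. For attention, case (a) gives convergence to a Dirac mass for every atomless $\mu_0$ and all $|\beta|<\operatorname{artanh}R(0)$. The thresholds in (a) and (c) cannot be lowered.

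**Proposition 2.** *Let $\psi=\phi(x\cdot y)$, with $\phi$ Lipschitz and $a=\phi(-1)\le\phi\le\phi(1)=b$. This includes attention with $\beta>0$. For every $r\in[0,\kappa)$ there is a smooth positive density with $R(0)=r$ whose solution stays at positive distance from the set of Dirac masses. For softmax attention, such solutions exist with initial energy arbitrarily close to the threshold in (c).*

For the rates, suppose that $\psi$ is independent of time or that we are in case (c). Let $\psi_\infty=\lim_{t\to\infty}\psi_t$ and set
$$
\alpha=(1-m)\psi_\infty(e,e)-m\psi_\infty(e,-e),\qquad
\gamma=(1-m)\psi_\infty(-e,e)-m\psi_\infty(-e,-e).
$$
Both numbers will be shown to be positive. Define
$$
H_p(t)=\int_{x\neq x_*}\min\big\{1,\;e^{-\alpha t}|x-x_*|^{-\alpha/\gamma}\big\}^p\,d\mu_0(x).
$$
Measures supported in an antipodal pair are stationary, and we exclude them in the next two statements. We write $A\asymp B$ if $A/B$ lies between two positive constants for large $t$.

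**Theorem 3.** *Under these assumptions and those of Theorem 1, there is a function $0\le\rho(t)=o(t)$ such that, for each $p\in[1,\infty)$ and all large $t$,*
$$
c\,H_p(t+\rho(t))\le W_p^p(\mu_t,\mu_\infty)\le C\,H_p(t-\rho(t)).
$$
*If $\int_{x\ne x_*}\log(2/|x-x_*|)\,d\mu_0<\infty$, then $W_p^p(\mu_t,\mu_\infty)\asymp H_p(t)$.*

**Corollary 4.** *In the setting of Theorem 3, let $\Theta(r)=\mu_0\{x:0<|x-x_*|\le r\}$.*

1. *The convergence is exponential if and only if $\Theta(r)=O(r^\sigma)$ for some $\sigma>0$.*
2. *If $cr^\sigma\le\Theta(r)\le Cr^\sigma$ for small $r$, with $\sigma>0$, then*
$$
W_p^p(\mu_t,\mu_\infty)\asymp
\begin{cases}e^{-p\alpha t},&p\alpha<\sigma\gamma,\\ te^{-p\alpha t},&p\alpha=\sigma\gamma,\\ e^{-\sigma\gamma t},&p\alpha>\sigma\gamma.\end{cases}
$$
*The upper bound on $\Theta$ alone gives the upper bound on $W_p$.*
3. *If $\psi$ is symmetric and $m=0$, then $|\dot\Omega|\le CW_3^3(\mu_t,\delta_e)$.*

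For $\psi\equiv1$ and a density bounded above and below, we have $\alpha=\gamma=1$ and $\sigma=n-1$. Part 2 then gives exactly the rates conjectured in [FL]. By part 3, $|\Omega-e|$ is $O(e^{-t})$, $O(e^{-2t})$, $O(te^{-3t})$, $O(e^{-3t})$ for $n=2$, $3$, $4$, $\ge5$ respectively. Each of these is $o(W_1)$, which proves the other half of the conjecture.

For an $L^q$ density with $q>1$, Hölder's inequality gives the upper bound with $\sigma=(n-1)(1-1/q)$. Since $1-R\le\frac12W_2^2(\mu_t,\delta_e)$, this removes the loss $\varepsilon$ in the exponent of [CLP]. When $m=0$, we have $(\alpha,\gamma)=(e^\beta,e^{-\beta})$ for attention and $(\alpha,\gamma)=(1,1)$ for softmax attention.

On the circle, convergence needs no threshold.

**Theorem 5.** *Let $n=2$ and $\psi=e^{\beta x\cdot y}$ with $\beta\ne0$. For every probability measure $\mu_0$, the solution converges weakly to a stationary measure, which is finitely supported or uniform. If $\beta>0$, the limit is uniform only when $\mu_0$ is.*

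The case $\beta=0$ is covered by [BCM, FL]. Convergence does not follow from the gradient structure alone: Park and Pego [PP] give a nonlocal gradient flow with polynomial nonlinearity that has bounded nonconvergent solutions.

We do not settle convergence below the threshold when $n\ge3$, and we do not claim that (b) is sharp. The constants $c,C>0$ may depend on $\mu_0$, $\psi$ and $p$, and we do not track them.

## 2. The threshold

Let $\mu$ be a probability measure with mean $R\Omega$, where $|\Omega|=1$. For $x,y\in\mathbb S$ write
$$
u=x\cdot\Omega,\qquad v=y\cdot\Omega,\qquad x_\perp=P_\Omega x,\qquad D=\int|x_\perp|^2d\mu .
$$
Note that $\int x_\perp d\mu=0$. Double integrals are taken with respect to $\mu\otimes\mu$. The threshold comes from the following inequality.

**Lemma 6.** *We have*
$$
\iint(1-x\cdot y)(u+v)=2RD,\qquad \iint(1-x\cdot y)\,|u+v|\le2D .
$$

*Proof.* The identity follows from $\iint(1-x\cdot y)u=\int(u-Ru^2)\,d\mu=RD$.

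For the inequality, write $1-x\cdot y=(1-uv)-x_\perp\cdot y_\perp$ and put $M=\max(|u|,|v|)$. Since $(1-uv)(u+v)=v|x_\perp|^2+u|y_\perp|^2$,
$$
(1-uv)|u+v|\le M\big(|x_\perp|^2+|y_\perp|^2\big). \tag{2}
$$
The classical formula $|u-v|=\int_{-1}^1(\mathbf 1_{u>s}-\mathbf 1_{v>s})^2ds$, together with $\int x_\perp d\mu=0$, gives
$$
\iint|u-v|\,x_\perp\cdot y_\perp=-2\int_{-1}^1\Big|\int_{u>s}x_\perp d\mu\Big|^2ds\le0 .
$$
Now $|u+v|=2M-|u-v|$ and $\iint x_\perp\cdot y_\perp=0$. Therefore
$$
-\iint|u+v|\,x_\perp\cdot y_\perp\le2\iint(1-M)\,x_\perp\cdot y_\perp\le\iint(1-M)\big(|x_\perp|^2+|y_\perp|^2\big).
$$
Adding the integral of (2) completes the proof. ∎

**Lemma 7.** *In each case of Theorem 1, we have $\inf R>0$, $D(t)\to0$, and*
$$
F_t(x)\cdot\Omega(t)\ge\lambda\qquad\text{for all }t,x, \tag{3}
$$
*for some $\lambda>0$. In cases (a) and (b), $R$ is nondecreasing.*

*Proof.* Put $\bar\psi=(a+b)/2$, so that $|\psi-\bar\psi|\le\kappa\bar\psi$. Then
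$$
F_t(x)\cdot\Omega\ge\bar\psi(R-\kappa). \tag{4}
$$

(a) By symmetry,
$$
\dot J=\iint\psi\,P_xy=\tfrac12\iint\psi\,(1-x\cdot y)(x+y). \tag{5}
$$
Lemma 6 therefore gives
$$
\dot R=\int V_t\cdot\Omega\,d\mu_t\ge\bar\psi\,(R-\kappa)\,D. \tag{6}
$$
So $R$ is nondecreasing, and (3) follows from (4). Since $R\le1$, $D$ is integrable in time.

(b) Here $\dot R=\iint\psi\,\big(v|x_\perp|^2-u\,x_\perp\cdot y_\perp\big)$. The bracket has integral $RD$, and its absolute value has integral at most $2D$. Hence $\dot R\ge\bar\psi(R-2\kappa)D$, and we conclude as in (a).

(c) Let $\mathcal E=\iint e^{\beta x\cdot y}$, and let $V^0=Z_tV_t$ be the unnormalized attention field. Then
$$
\dot{\mathcal E}=2\beta\int|V^0|^2Z_t^{-1}d\mu_t\ge0,
$$
so $\|V^0\|^2_{L^2(\mu_t)}$ is integrable in time. By convexity, $e^{\beta s}\le\cosh\beta+s\sinh\beta$ on $[-1,1]$. Thus $\mathcal E\le\cosh\beta+R^2\sinh\beta$, and so $R(t)\ge R_1$ for some $R_1>\tanh\beta$.

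Applying (4) to the weight $e^{\beta x\cdot y}$ and dividing by $Z_t$ gives (3). The inequality in (6), applied to the same weight, gives
$$
\cosh\beta\,(R_1-\tanh\beta)\,D\le\int V^0\cdot P_x\Omega\,d\mu_t\le\|V^0\|_{L^2(\mu_t)}\sqrt D .
$$
Hence $D$ is integrable.

In all three cases $V_t$ and $\dot\Omega$ are bounded, so $D$ is Lipschitz in time. Being integrable, it tends to $0$. ∎

*Proof of Proposition 2.* Fix $e\in\mathbb S$, and put $m_\pm=(1\pm r)/2$ and $\nu=m_+\delta_e+m_-\delta_{-e}$. Write $F_\mu,V_\mu$ for the fields generated by a measure $\mu$. Then
$$
F_\nu(e)\cdot e=\bar\psi(r+\kappa)>0,\qquad F_\nu(-e)\cdot e=\bar\psi(r-\kappa)<0 .
$$
Consider measures invariant under $x\mapsto2(x\cdot e)e-x$. The evolution preserves this symmetry. For such measures $P_eF_\mu(\pm e)=0$, and so
$$
|P_eF_\mu(x)|\le C|x\mp e|\int|P_ey|\,d\mu(y).
$$
Let $C_\pm=\{x\in\mathbb S:|x\mp e|<\delta\}$, and suppose that
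$$
\mu(C_\pm)>m_\pm-\delta. \tag{7}
$$
Then $W_1(\mu,\nu)\le C\delta$. For $x\in\partial C_\pm$ it follows that
$$
V_\mu(x)\cdot e=|P_ex|^2\,F_\mu(x)\cdot e-(x\cdot e)\,P_ex\cdot P_eF_\mu(x)=|P_ex|^2\big(F_\nu(\pm e)\cdot e+O(\delta)\big).
$$
For small fixed $\delta$, the field therefore points into both caps, with normal speed bounded below.

Condition (7) is open. If it holds at time $0$ and first fails at time $t^*$, then no trajectory leaves either cap during $[0,t^*]$. Hence $\mu_{t^*}(C_\pm)\ge\mu_0(C_\pm)$, a contradiction. So (7) persists, and it keeps $\mu_t$ away from all Dirac masses.

For $\mu_0$, take a mixture of two highly concentrated von Mises densities centered at $\pm e$, with weights adjusted so that the mean is $re$. Division by $Z_t$ changes none of the signs above, so the argument also covers softmax attention. There $\mathcal E(\mu_0)$ is as close as we wish to $\mathcal E(\nu)=\cosh\beta+r^2\sinh\beta$, and we let $r\uparrow\tanh\beta$. ∎

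## 3. Proof of Theorem 1

Moving caps are used in [MP, CLPR, CLP]. Two further ideas come from [FL]: trajectories repel each other near $-\Omega$, and a bounded solution of an unstable equation with integrable forcing is integrable. We apply the second idea to the sum of two trajectories, which avoids differentiating the weight.

**Lemma 8.** *For distinct trajectories $x(t),x'(t)$, any time $t$ and any $\eta\in\mathbb S$,*
$$
\Big|\frac d{dt}\log|x-x'|+F_t(\eta)\cdot\eta\Big|\le C\Big(|x-\eta|+|x'-\eta|+\int|P_\eta y|\,d\mu_t(y)\Big).
$$

*Proof.* Put $h=x-x'$ and $\tau=h/|h|$. Since $x\cdot h=-x'\cdot h=|h|^2/2$,
$$
\frac d{dt}\log|h|=\frac{(F_t(x)-F_t(x'))\cdot\tau}{|h|}-\frac{F_t(x)\cdot x+F_t(x')\cdot x'}2 .
$$
The second fraction equals $F_t(\eta)\cdot\eta+O(|x-\eta|+|x'-\eta|)$. The first is bounded in absolute value by $C\int|y\cdot\tau|\,d\mu_t$. Since $\tau\perp x+x'$,
$$
|y\cdot\tau|\le|P_\eta y|+|\eta\cdot\tau|\le|P_\eta y|+\big|\eta-\tfrac{x+x'}2\big|. \qquad ∎
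$$

**Step 1: the exceptional trajectory.** From $|P_xy|\le|x_\perp|+|y_\perp|$ we get $|\dot\Omega|\le|\dot J|/R\le C\sqrt D$. Also $|P_\Omega F_t|\le b\sqrt D$. By (3), the function $u(t)=X_t(x)\cdot\Omega(t)$ therefore satisfies
$$
\dot u\ge\lambda(1-u^2)-C\sqrt{D(t)} .
$$
Hence for each $\delta\in(0,\frac12]$ there are $t_\delta,c_\delta>0$ such that $\dot u\ge c_\delta$ whenever $t\ge t_\delta$ and $X_t(x)$ is at distance at least $\delta$ from both $\pm\Omega(t)$.

Write $B_\pm(t)=\{x\in\mathbb S:|x\mp\Omega(t)|\le\delta\}$. Suppose that $|X_s(x)+\Omega(s)|\ge\delta$ at some time $s\ge t_\delta$. Then $X_t(x)\notin B_-(t)$ for all $t>s$, and $X_t(x)\in B_+(t)$ for all $t\ge s+2/c_\delta$. Since $\delta$ is arbitrary, every trajectory satisfies $X_t-\Omega\to0$ or $X_t+\Omega\to0$.

Now apply Lemma 8 with $\eta=\pm\Omega(t)$. By Lemma 7 we can fix $\delta$ and $t_0\ge t_\delta$ such that, for $t\ge t_0$,
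$$
\frac d{dt}\log|x-x'|\ \begin{cases}\le-\lambda/2&\text{if }x,x'\in B_+(t),\\ \ge\lambda/2&\text{if }x,x'\in B_-(t).\end{cases} \tag{8}
$$
The sets $X_t^{-1}(B_-(t))$, $t\ge t_0$, are nonempty, compact and decreasing. Their intersection is nonempty, and by (8) it is a single point $x_*$.

Put $z(t)=X_t(x_*)$. Then $z+\Omega\to0$, while $X_t(x)-\Omega\to0$ for $x\ne x_*$. Since $z$ never reaches $\partial B_-$ from time $t_0$ on,
$$
\sup_{t\ge t_0}|z(t)+\Omega(t)|<\delta. \tag{9}
$$

**Step 2: exit times.** Set $T(x_*)=\infty$, and for $x\ne x_*$ set
$$
T(x)=\min\{t\ge t_0:|X_t(x)+\Omega(t)|\ge\delta\}.
$$
The sublevel sets of $T$ are closed, so $T$ is measurable. By (8),
$$
|X_t(x)-z(t)|\le2e^{-\lambda(T(x)-t)/2}\qquad(t_0\le t\le T(x)). \tag{10}
$$
Taking $t=t_0$ and using that $X_{t_0}$ is bi-Lipschitz, we obtain
$$
T(x)\le C+C\log(2/|x-x_*|). \tag{11}
$$

Fix a nonempty compact set $K\subset\mathbb S\setminus\{x_*\}$, on which constants may now depend. By (11) there is $t_1\ge t_0$ such that $X_t(K)\subset B_+(t)$ for $t\ge t_1$. For $y\in K$ and $T(x)\le s\le t$,
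$$
|X_t(x)-X_t(y)|\le Ce^{-\lambda(t-s)/2}|X_s(x)-X_s(y)|. \tag{12}
$$
Indeed, both trajectories lie in $B_+$ from time $T(x)+C$ on, and the logarithmic derivative of their distance is always bounded.

**Step 3: the poles converge.** Fix $y_0\in K$ and put $w(t)=X_t(y_0)$. Define
$$
G_p(t)=\int_{x\ne x_*}|X_t-w|^pd\mu_0,\qquad g(t)=\int_{T>t}|X_t-z|\,d\mu_0+\int_{T\le t}|X_t-w|\,d\mu_0 .
$$
We claim that
$$
\int_t^\infty g(s)\,ds\le CG_1(t)\qquad(t\ge t_1). \tag{13}
$$
To see this, integrate in time for each fixed $x$.

- The point $x_*$ contributes $0$.
- A point with $T(x)\le t$ contributes at most $C|X_t(x)-w(t)|$, by (12).
- A point with $t<T(x)<\infty$ contributes at most $C$, by (10) and (12). For such a point $|X_t(x)-w(t)|\ge2-2\delta\ge1$.

This proves (13).

Let $\zeta=w+z$. Then $\zeta\to0$, and $|\zeta|\le1$ for $t\ge t_1$. Split the integrals defining $V_t(w)$ and $V_t(z)$ according to whether $T>t$ or $T\le t$. Since $P_wz=P_w\zeta$ and $P_zw=P_z\zeta$, we get
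$$
\dot w=h_1P_w\zeta+O(g),\qquad\dot z=h_2P_z\zeta+O(g), \tag{14}
$$
where
$$
h_1=\int_{T>t}\psi_t(w,X_t)\,d\mu_0,\qquad h_2=\int_{T\le t}\psi_t(z,X_t)\,d\mu_0,\qquad a\le h_1+h_2\le b .
$$
Moreover, $\zeta\cdot P_w\zeta=\zeta\cdot P_z\zeta=|\zeta|^2-|\zeta|^4/4\ge\frac34|\zeta|^2$. Hence, almost everywhere on $[t_1,\infty)$,
$$
\frac d{dt}|\zeta|\ge\frac{3a}4|\zeta|-Cg .
$$
Integrating gives $\int_t^\infty|\zeta|\le C\int_t^\infty g$. By (13) and (14), $\int_t^\infty(|\dot w|+|\dot z|)\le CG_1(t)$.

Thus $w$ has a limit $e$. By Step 1, $\Omega\to e$ and $z\to-e$, and $X_t(x)\to e$ for all $x\ne x_*$. We have also shown that
$$
|w(t)-e|+|z(t)+e|\le CG_1(t)\qquad(t\ge t_1). \tag{15}
$$
Since $V_t$ is uniformly Lipschitz, $|\dot J|\le|\dot w|+|\dot z|+Cg$. So $\Omega$ has finite length.

Dominated convergence gives $\mu_t\to\mu_\infty$. Finally, $R=J\cdot\Omega\to1-2m$, and $\inf R>0$ gives $m<\frac12$. ∎

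## 4. Rates

*Proof of Theorem 3.* Let $F_\infty=\lim F_t$. Then $\alpha=F_\infty(e)\cdot e$ and $\gamma=F_\infty(-e)\cdot e$, so both are at least $\lambda$ by (3).

**Choice of $K$.** The restriction of $\mu_0$ to $\mathbb S\setminus\{x_*\}$ is not concentrated at one point. Otherwise $\mu_0$ would consist of two non-antipodal atoms, one of them at $x_*$. The scalar product of two interacting atoms is nondecreasing, so it could not tend to $-1$. We may therefore choose $K$ in Section 3 so that
$$
\inf_{x\in\mathbb S}\int_K|x-y|^pd\mu_0(y)>0\qquad\text{for every }p\ge1. \tag{16}
$$

**A pointwise estimate.** Put
$$
\varepsilon(t)=W_1(\mu_t,\mu_\infty)+|z(t)+e|+\max_{y\in K}|X_t(y)-e|,
$$
$$
A(t)=1+\int_0^t\varepsilon(s)\,ds,\qquad \ell(x)=\frac1\gamma\log\frac1{|x-x_*|}.
$$
By Theorem 1 and (12), $\varepsilon\to0$, so $A(t)=o(t)$. Our assumption on $\psi$ gives
$$
\sup|F_t-F_\infty|+\int|P_ey|\,d\mu_t\le C\varepsilon(t).
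$$

Let $x\ne x_*$, $y\in K\setminus\{x\}$ and $T=T(x)$. Apply Lemma 8 with $\eta=-e$ to $X_t(x)$ and $z(t)$. The error is at most $C(|X_t(x)-z(t)|+\varepsilon(t))$. Integrating from $t_0$ and using (10),
$$
\log|X_t(x)-z(t)|=\gamma(t-\ell(x))+O(A(t))\qquad(t_0\le t\le T). \tag{17}
$$
In the same way, Lemma 8 with $\eta=e$ and (12) give
$$
\log|X_t(x)-X_t(y)|=\log|X_T(x)-X_T(y)|-\alpha(t-T)+O(A(t))\qquad(t\ge T). \tag{18}
$$
Both estimates are uniform in $x$ and $y$.

Set $\rho=C_0A$, with $C_0$ large. We claim that, for $t\ge t_1$,
$$
c|x-y|\,e^{-\alpha(t+\rho(t)-\ell(x))_+}\le|X_t(x)-X_t(y)|\le2e^{-\alpha(t-\rho(t)-\ell(x))_+}. \tag{19}
$$

Suppose first that $T>t$. Then the middle term lies in $[1,2]$, and (17) gives $t-\ell(x)\le CA(t)$. So (19) holds.

Suppose next that $T\le t$. By (9), $|X_T(x)-z(T)|\ge c$, so (17) at time $T$ gives $T=\ell(x)+O(A(t))$. Also $|X_T(x)-X_T(y)|\ge c|x-y|$. For $T\le t_1$ this is the bi-Lipschitz bound, and for $T>t_1$ the two points lie in opposite caps. Now (19) follows from (18).

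Estimate (19) is trivial for $x=y$. Note also that
$$
H_p(t)=\int_{x\ne x_*}e^{-p\alpha(t-\ell(x))_+}d\mu_0 .
$$

**Upper bound.** By (15), the inequality $G_1\le G_p^{1/p}$, and (19),
$$
W_p(\mu_t,\mu_\infty)\le G_p^{1/p}+|w-e|+|z+e|\le CG_p^{1/p}\le CH_p(t-\rho(t))^{1/p}. \tag{20}
$$

**Lower bound.** Let $I=\int_{x\ne x_*}|X_t-e|^pd\mu_0$. Raise the left inequality of (19) to the power $p$, and integrate over $x\ne x_*$ and $y\in K$. By (16) and the triangle inequality, $I\ge cH_p(t+\rho(t))$.

In an optimal coupling of $\mu_t$ and $\mu_\infty$, let $\vartheta$ be the mass sent from $z(t)$ to $e$. Then $\vartheta$ is also the mass sent from $\mathbb S\setminus\{z(t)\}$ to $-e$. For large $t$ we have $|z(t)-e|\ge1$, so $\vartheta\le W_p^p$. Therefore
$$
I\le W_p^p+2^p\vartheta\le(1+2^p)W_p^p .
$$

**Finite logarithmic moment.** In this case, (11) and (12) give
$$
\int_{t_1}^\infty G_1\,dt\le\int_{x\ne x_*}(2T+C)\,d\mu_0<\infty .
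$$
By (12), (15) and (20), $\varepsilon\le CG_1+Ce^{-\lambda t/2}$ for large $t$. So $\rho$ is bounded. Since $e^{-p\alpha s}H_p(t)\le H_p(t+s)\le H_p(t)$ for $s\ge0$, we conclude that $W_p^p\asymp H_p$. ∎

*Proof of Corollary 4.* By Fubini's theorem,
$$
H_p(t)=p\alpha\int_0^\infty e^{-p\alpha s}\,\Theta\big(e^{-\gamma(t-s)}\big)\,ds .
$$
If $\Theta(r)=O(r^\sigma)$, the logarithmic moment is finite, and
$$
H_p(t)\le C\Big(e^{-p\alpha t}+\int_0^te^{-p\alpha s-\sigma\gamma(t-s)}ds\Big).
$$
The reverse inequality holds, with another constant, if $\Theta(r)\ge cr^\sigma$ for small $r$. This proves part 2 and one direction of part 1. The other direction follows from
$$
\Theta(e^{-2\gamma t})\le H_p(2t)\le CW_p^p(\mu_t,\mu_\infty)\qquad\text{for large }t .
$$

For part 3, (5) gives $R\dot\Omega=\frac14\iint\psi\,|x-y|^2(x_\perp+y_\perp)$. Since $|x_\perp|\le|x-\Omega|$,
$$
|\dot\Omega|\le C\int|x-\Omega|^3d\mu_t\le C\big(W_3(\mu_t,\delta_e)+|\Omega-e|\big)^3 .
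$$
Finally, $|\Omega-e|\le2|J-e|\le2W_3(\mu_t,\delta_e)$. ∎

## 5. Attention on the circle

Stationary measures occur in continuous families, because the masses of their atoms can vary. We first show that, for fixed masses, equilibria cannot be deformed except by isometries. We then show that the dynamics freezes the masses.

### 5.1 Rigidity of equilibria

**Proposition 9.** *Let $n\ge2$, $\beta\ne0$ and $m_1,\dots,m_N>0$. Let $x_1(s),\dots,x_N(s)\in\mathbb S$ be real analytic near $s=0$, with*
$$
\sum_jm_je^{\beta x_i\cdot x_j}P_{x_i}x_j=0\qquad\text{for all }i\text{ and }s.
$$
*Then all the products $x_i\cdot x_j$ are constant.*

We use the differential forms from Ax's proof of the functional Schanuel conjecture [Ax]. Ax's theorem, combined with curve selection, was recently used to prove that Gaussian mixtures have finitely many critical points. See [Ok], which extends an argument of Wang, and [AR].

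Let $\mathcal M$ be the field of meromorphic germs at $0\in\mathbb C$, and write $f'$ for the derivative in $s$. Let $d:\mathcal M\to\mathcal K$ be the universal $\mathbb C$-derivation, with values in the $\mathcal M$-vector space of Kähler differentials. It obeys the Leibniz rule, but need not obey the chain rule for the exponential. We use two standard facts from [Ax, Ro]. The second is [Ro, Proposition 4].

- **(K1)** There is an additive map $\mathcal L:\mathcal K\to\mathcal K$ with $\mathcal L(g\,df)=g'\,df+g\,d(f')$.
- **(K2)** Suppose that $\lambda_j\in\mathbb C$ are linearly independent over $\mathbb Q$, that $u_j\in\mathcal M\setminus\{0\}$, and that $\sum_j\lambda_j\,du_j/u_j=dv$ for some $v\in\mathcal M$. Then each $u_j$ is algebraic over $\mathbb C$, hence constant.

For a holomorphic germ $f$, set $\omega(f)=e^{-f}d(e^f)-df$. The map $\omega$ is additive, hence $\mathbb Q$-linear, and it vanishes on constants.

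**Lemma 10 (Ax).** *If the holomorphic germs $f_1,\dots,f_r$ are $\mathbb Q$-linearly independent modulo constants, then $\omega(f_1),\dots,\omega(f_r)$ are linearly independent over $\mathcal M$.*

*Proof.* Suppose not, and take a shortest relation $\sum c_k\omega(f_k)=0$, with one coefficient equal to $1$. By (K1), $\mathcal L\omega(f)=0$ for every $f$. Applying $\mathcal L$ gives the shorter relation $\sum c_k'\omega(f_k)=0$, so all the $c_k$ are constants.

Write $c_k=\sum_jn_{jk}\lambda_j$, with integers $n_{jk}$ and $\mathbb Q$-independent numbers $\lambda_j$. Put $g_j=\sum_kn_{jk}f_k$. Then
$$
\sum_j\lambda_j\,\frac{d(e^{g_j})}{e^{g_j}}=d\Big(\sum_j\lambda_jg_j\Big).
$$
By (K2), each $g_j$ is constant. So all $n_{jk}$ vanish, a contradiction. ∎

*Proof of Proposition 9.* Regard the coordinates of the $x_i$ as elements of $\mathcal M$. Put $\ell_{ij}=\beta x_i\cdot x_j$ and $y_{ij}=m_im_je^{\ell_{ij}}$. The hypothesis says that $\sum_jy_{ij}x_j=\Lambda_ix_i$ for some $\Lambda_i\in\mathcal M$.

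Let $\partial$ be either the derivative in $s$ or the universal derivation $d$. From $x_i\cdot x_i=1$ we get $x_i\cdot\partial x_i=0$, and therefore
$$
\sum_{i,j}y_{ij}\,\partial\ell_{ij}=2\beta\sum_i\Lambda_i\,x_i\cdot\partial x_i=0 .
$$
The first choice of $\partial$ shows that $\sum y_{ij}$ is constant. The second then gives
$$
\sum_{i,j}y_{ij}\,\omega(\ell_{ij})=d\Big(\sum_{i,j}y_{ij}\Big)-\sum_{i,j}y_{ij}\,d\ell_{ij}=0 .
$$
Choose $f_1,\dots,f_r$ among the $\ell_{ij}$ to form a $\mathbb Q$-basis of their span modulo constants. Write $\ell_{ij}=\sum_kq_{ijk}f_k+\text{const}$, with $q_{ijk}\in\mathbb Q$. By Lemma 10,
$$
\sum_{i,j}q_{ijk}\,y_{ij}=0\qquad\text{for each }k .
$$
Differentiate this in $s$, multiply by $f_k'$ and sum over $k$. The result is
$$
\sum_{i,j}y_{ij}\,(\ell_{ij}')^2=0 .
$$
For real $s$, the $y_{ij}$ are positive and the $\ell_{ij}'$ are real. Hence every $\ell_{ij}'$ vanishes. ∎

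### 5.2 Proof of Theorem 5

**Step 1: quantile functions.** In the angle variable, the velocity field is $V_\mu=k*\mu$, where $k(\theta)=-\sin\theta\,e^{\beta\cos\theta}$. It extends to an entire function.

The Fourier coefficients of $e^{\beta\cos\theta}$ are
$$
I_j(\beta)=\sum_{l\ge0}\frac{(\beta/2)^{2l+|j|}}{l!\,(l+|j|)!}\ne0 .
$$
Hence $V_\mu\equiv0$ only if $\mu$ is uniform.

Choose a nondecreasing $Q_0:\mathbb R\to\mathbb R$, with $Q_0(\xi+1)=Q_0(\xi)+2\pi$, that sends Lebesgue measure on $[0,1)$ to $\mu_0$ modulo $2\pi$. Compose it with the lifted flow to obtain $Q_t$. Then $Q_t$ has the same properties for $\mu_t$, and
$$
\partial_tQ_t(\xi)=\int_0^1k\big(Q_t(\xi)-Q_t(\xi')\big)\,d\xi' .
$$
Since $k$ is odd, $\int_0^1Q_t$ is constant.

Let $\mathcal Q$ be the set of nondecreasing functions with $Q(\xi+1)=Q(\xi)+2\pi$ and with this mean, identified when equal almost everywhere. Give it the $L^1(0,1)$ distance. It is compact by Helly's theorem. Write $V_Q$ for the field of the measure represented by $Q$. The map $Q\mapsto V_Q$ is continuous for locally uniform convergence on $\mathbb C$.

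Let $\mathcal D(t)=\int V_{\mu_t}^2d\mu_t$. The bounded energy $\mathcal E=\iint e^{\beta x\cdot y}$ satisfies $\dot{\mathcal E}=2\beta\mathcal D$, so $\mathcal D$ is integrable. It is also Lipschitz, so it tends to $0$. Thus every $Q$ in the $\omega$-limit set $\Gamma\subset\mathcal Q$ of $(Q_t)$ satisfies
$$
V_Q(Q(\xi))=0\quad\text{for almost every }\xi. \tag{21}
$$

**Step 2: a limit point with locally the most atoms.** If every element of $\Gamma$ represents the uniform measure, then $\mu_t$ converges to that measure.

Otherwise, some element of $\Gamma$ has a field that is not identically zero. By Rouché's theorem, this element has an open neighborhood $\mathcal U\subset\mathcal Q$ on which the number of real zeros of $V_Q$ per period is bounded. By (21), the elements of $\Gamma\cap\mathcal U$ are step functions with a bounded number of jumps per period.

Choose $Q^*\in\Gamma\cap\mathcal U$ with the largest number $N$ of jumps, located at $\xi_1<\dots<\xi_N$ modulo $1$. We prove that $Q_t\to Q^*$.

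**Step 3: the masses freeze.** In each gap $(Q^*(\xi_i-),Q^*(\xi_i+))$, choose a nondegenerate compact interval $E_i$ on which $V_{Q^*}$ has no zero. Let $\chi_i$ be smooth and nondecreasing, equal to $0$ to the left of $E_i$ and to $1$ to its right. Define
$$
M_i(Q)=\int_{\xi_i-1/2}^{\xi_i+1/2}\chi_i(Q(\xi))\,d\xi .
$$
Then $M_i$ is continuous on $\mathcal Q$, and $M_i(Q^*)=\frac12$.

Choose a closed ball $\mathcal B\subset\mathcal U$ centered at $Q^*$ such that $|V_Q|\ge c>0$ on every $E_i$ for all $Q\in\mathcal B$. Since $\chi_i'$ is supported in $E_i$, whenever $Q_t\in\mathcal B$ we have
$$
\Big|\frac d{dt}M_i(Q_t)\Big|\le\int_{\xi_i-1/2}^{\xi_i+1/2}\chi_i'(Q_t)\,|V_{Q_t}(Q_t)|\,d\xi\le C\,\mathcal D(t). \tag{22}
$$

Suppose that $Q_t\not\to Q^*$. Then for every sufficiently small $r>0$ there are times $s_l<t_l$, with $s_l\to\infty$, such that
$$
Q_{s_l}\to Q^*,\qquad\|Q_{t_l}-Q^*\|_{L^1}=r,\qquad Q_t\in\mathcal B\ \text{ for }t\in[s_l,t_l].
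$$
Let $Q^r\in\Gamma\cap\mathcal B$ be a limit point of $(Q_{t_l})$. By (22) and the integrability of $\mathcal D$, we have $M_i(Q^r)=\frac12$ for every $i$.

By (21), $Q^r$ avoids $E_i$ almost everywhere. So $\chi_i(Q^r)$ is a nondecreasing function with values in $\{0,1\}$, and $M_i(Q^r)=\frac12$ forces it to switch at $\xi_i$. Thus $Q^r$ jumps at every $\xi_i$. By the maximality of $N$, it has no other jumps modulo $1$.

**Step 4: conclusion.** Put $\xi_{N+1}=\xi_1+1$ and $m_i=\xi_{i+1}-\xi_i$. Let $\theta_i^r$ and $\theta_i^*$ be the values of $Q^r$ and $Q^*$ on $(\xi_i,\xi_{i+1})$. The function $Q^r-Q^*$ is periodic with mean zero. Together with (21), this shows that $\theta^r$ and $\theta^*$ lie in the real-analytic set
$$
\mathcal Z=\Big\{\theta\in\mathbb R^N:\ \sum_jm_jk(\theta_i-\theta_j)=0\ \text{for all }i,\quad\sum_im_i(\theta_i-\theta_i^*)=0\Big\}.
$$
Moreover, $\sum_im_i|\theta_i^r-\theta_i^*|=r$. Since $r$ is arbitrarily small, $\theta^*$ is not isolated in $\mathcal Z$.

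By the curve selection lemma [Ło], a nonconstant real-analytic arc in $\mathcal Z$ passes through $\theta^*$. By Proposition 9, every $\cos(\theta_i-\theta_j)$ is constant along this arc, and hence so is every $\theta_i-\theta_j$. The linear constraint then makes the arc constant, a contradiction.

Therefore $Q_t\to Q^*$, and $\mu_t$ converges to a stationary measure with $N$ atoms.

Finally, let $\beta>0$. Then $\mathcal E(\mu)=\sum_{j\in\mathbb Z}I_j(\beta)|\hat\mu(j)|^2$ is nondecreasing along solutions, and the uniform measure is its unique minimizer. So the limit is uniform only if $\mu_0$ is. ∎
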